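# Exact devil's staircases with two and four branches in a lattice gas with competing attractive and repulsive interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain with nearest-neighbour attraction and a repulsive $1/r^\alpha$ tail has been predicted to show a complete devil's staircase of particle dimers and hole dimers. The prediction rests on numerical searches over short periods. Here we determine the classical ground states rigorously, with no assumption of periodicity. The dimer staircase occurs if and only if $\alpha\ge\alpha_*$, where $\alpha_*\in(4.2,4.26)$ is the zero of an explicit series. This includes the van der Waals tail. For the dipolar tail we prove the conjectured staircase of particle dimers and hole trimers. We also solve the case $\alpha=4$, where clusters of different sizes mix and no analytic description was known. Its staircase is complete and has four branches.

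*Introduction.*—Particles on a chain with a convex repulsion arrange themselves as evenly as the lattice allows [1,2]. Their density is a complete devil's staircase in the chemical potential [3,4]. Lan, Minář, Levi, Li and Lesanovsky [5] considered Rydberg-dressed atoms, for which the nearest-neighbour (NN) interaction is attractive and itself controls the filling. They found particle dimers below half filling and hole dimers above it, and suggested that a dipolar tail would give hole trimers. The cluster sizes were inferred from a search over periods up to 20.

Lan, Lesanovsky and Li [6] extended the search to general $\alpha$ and periods up to 23. They found two pure sub-staircases for $\alpha>4.2$ and near $\alpha=3$. At $\alpha=4$ they found mixtures of clusters, and asked whether such staircases can be understood analytically.

Existing proofs cover other parts of the problem. Jędrzejewski and Miękisz [7] obtained dimer ground states at fixed filling at most $1/2$, for a small NN coupling and a rapidly decaying tail. Giuliani, Lebowitz and Lieb solved the Ising chain at zero field [8], which here is a single value of the attraction, and a continuum version at any magnetization [9].

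In this work we treat the whole range of the attraction. Inserting or deleting sites gives inequalities for every cluster, in terms of two pressures. These fix the cluster sizes except near certain degenerate points. There we use weighted combinations of moves from which the pressures cancel, and this yields the exact threshold. We borrow the representation of the tail by exponentials from [8,9]. Averaging over rearrangements was used, with different moves, in [7].

*The system.*—We study the classical limit of the model of [5,6],

$$H=-w\sum_i n_in_{i+1}+\sum_i\sum_{r\ge2}V_r\,n_in_{i+r},\qquad V_r=(2/r)^\alpha, \tag{1}$$

with $n_i\in\{0,1\}$, $\alpha>1$ and NN coupling $W=-w<0$. We write $T_k=\sum_{r>k}V_r$ and $\delta_r=V_r-V_{r+1}$.

A *ground state* is a translation-invariant probability measure with minimal energy per site $e(w)$. Its filling is $f$. A pattern *occurs* at $w$ if it has positive probability in some ground state.

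Maximal runs of particles are *blocks*, maximal runs of holes are *gaps*, and both are *segments*. The periodic state with $a$-blocks and $b$-gaps is denoted $[a,b]$. In a *particle (hole) $m$-mer crystal* of cluster density $\rho$, all blocks (gaps) have length $m$. They start at the sites $\lfloor j/\rho+\theta\rfloor$, $j\in\mathbb Z$, with a uniformly distributed phase $\theta$.

The two pressures are

$$P=-e,\qquad Q=T_1-w-e .$$

They measure how far the empty and the filled lattice lie above the ground state. $P$ increases with $w$ and $Q$ decreases.

Relative to the filled lattice, holes in different gaps repel through $V_r$, and an $m$-gap has energy

$$E_m=(m+1)(w-w_m),\qquad w_m=T_1+\frac{T_1+\dots+T_{m-1}}{m+1}. \tag{2}$$

Filling a gap with $E_m>0$ lowers the energy, while dilute gaps with $E_m<0$ improve on the filled lattice. The chain therefore saturates at $w_c=\max_m w_m$. From now on $0<w<w_c$. Then $Q>0$, and dilute dimers show that $P>0$. Ground states thus consist of finite blocks and gaps.

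*Emergent devil's staircases.*—Define

$$D_2(\alpha)=-1+\sum_{k\ge0}\Big[(k+1)\big(4\delta_{5k+3}+9\delta_{5k+4}+10\delta_{5k+5}+5\delta_{5k+6}+2\delta_{5k+7}\big)+\delta_{5k+5}+\delta_{5k+6}\Big]. \tag{3}$$

This function has a single zero $\alpha_*$ on $(1,\infty)$, and $4.2<\alpha_*<4.26$ (Supplement IV).

**Theorem.** *In cases (a)–(c) the ground state is unique for every $0<w<w_c$, and $f(w)$ is a complete devil's staircase. That is, $f$ rises continuously from 0 to 1, it has a plateau at every rational value, and the plateaus have full measure. The ground states are the following crystals.*

| Case | Ground states | $w_c$ |
|---|---|---|
| (a) $\alpha\ge\alpha_*$ | particle dimers for $f\le\frac12$; hole dimers for $f\ge\frac12$ | $4T_1/3$ |
| (b) $\alpha=4$ | particle dimers for $f\le\frac25$; hole trimers for $\frac25\le f\le\frac12$; particle trimers for $\frac12\le f\le\frac35$; hole dimers for $f\ge\frac35$ | $4T_1/3$ |
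| (c) $\alpha=3$ | particle dimers for $f\le\frac25$; hole trimers for $f\ge\frac25$ | $(6T_1-1)/4$ |

*(d) For every $1<\alpha<\alpha_*$, statement (a) fails: hole dimer crystals with $f$ slightly below $3/5$ are not ground states for any $w$.*

The numerical inequalities used for (b) and (c) are strict. These two cases therefore extend to neighbourhoods of $\alpha=4$ and $\alpha=3$. The decimals below are values of the explicit sums displayed, and no numerical search is involved.

*Stability of blocks and gaps.*—Replace a finite word of a configuration by another word, which may be longer by $\Delta L$ sites, and shift everything to its right accordingly. Let $\Delta H$ be the change in energy.

**Lemma 1.** *In a ground state, almost surely, every replacement satisfies $\Delta H+P\Delta L\ge0$.*

The proof is in Supplement I. To apply the lemma we introduce the positive functional

$$\langle g(\lambda)\rangle=\frac{2^\alpha}{\Gamma(\alpha)}\int_0^\infty g(e^{-t})\,\frac{t^{\alpha-1}}{e^t-1}\,dt .$$

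It gives $T_k=\langle\lambda^k\rangle$ and $\delta_r=\langle\lambda^{r-1}(1-\lambda)^2\rangle$.

Take a segment of length $\ell$ whose successive left neighbours have lengths $\ell_1,\ell_2,\dots$, and set

$$X=1-\lambda^{\ell_1}+\lambda^{\ell_1+\ell_2}-\dots\in(0,1).$$

Define $Y$ in the same way on the right. The quantity $X$ increases with $\ell_1,\ell_3,\dots$ and decreases with $\ell_2,\ell_4,\dots$.

Lengthening a gap by one site lowers the energy of each pair across it by the corresponding $\delta_r$. The total gain is $\langle\lambda^\ell XY\rangle$. The same holds for a block in the hole picture, where each added site costs $T_1-w$. Lemma 1 therefore gives

$$\langle\lambda^{\ell}XY\rangle\le p\le\langle\lambda^{\ell-1}XY\rangle, \tag{4}$$

with $p=P$ for gaps and $p=Q$ for blocks. The upper bound requires $\ell\ge2$.

We use (4) through the two functions

$$\varphi(k;a,b)=\Big\langle\lambda^k\Big(\frac{1-\lambda^a}{1-\lambda^{a+b}}\Big)^2\Big\rangle,\qquad K(k;a,b)=\big\langle\lambda^k(1-\lambda^a+\lambda^{a+b})^2\big\rangle .$$

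Note that $K$ is a finite combination of the $T_j$. The monotonicity of $X$ and $Y$ gives two rules.

* **(U)** A segment longer than $k$ implies $p\le T_k$. It implies $p\le K(k;a,b)$ if its two neighbours have length at most $a$ and the next two have length at least $b$.
* **(L)** A segment of length $k$ implies $p\ge\langle\lambda^k(1-\lambda^a)^2\rangle$ if its neighbours have length at least $a$. It implies $p\ge\varphi(k;a,b)$ if all segments of the other type have length at least $a$ and all of its own type have length at most $b$.

Lower bounds on the pressures also come from trial states. Let $I_{ab}$ be the tail energy per period of $[a,b]$. Since $w=P-Q+T_1$, the variational principle reads

$$(b+1)P+(a-1)Q\ \ge\ C_{ab}:=(a-1)T_1-I_{ab}, \tag{5}$$

with equality exactly when $[a,b]$ is a ground state. Counting pairs gives

$$\begin{aligned}C_{22}&=\textstyle\sum_{k\ge0}(V_{4k+2}-V_{4k+4}),\\ C_{23}=C_{32}&=\textstyle\sum_{k\ge0}(V_{5k+2}+V_{5k+3}-V_{5k+5}),\\ C_{33}&=\textstyle\sum_{k\ge0}(V_{6k+2}+2V_{6k+3}+V_{6k+4}-V_{6k+6}).\end{aligned}$$

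Every bracket is positive, so partial sums are lower bounds.

Isolated particles never occur, since replacing one by a hole lowers the energy. For $\alpha\ge3$ isolated holes do not occur either. By (L) they would require $P\ge V_2+V_3-V_4-V_5>0.9$. But $T_1<1.62$ and $T_2<0.62$, so (2) gives $P\le w_c-T_1<0.62$.

Two further lemmas are proved in Supplements II and III.

**Lemma 2.** *(i) If all blocks occurring at $w$, or all gaps, have the same length $m\ge2$, the ground state is unique and is an $m$-mer crystal.*

*(ii) Let $J=[\varphi(3;3,3),\varphi(2;3,3)]$. The ground state is $[3,3]$ if all gaps have length 3 and $(C_{33}-4P)/2\in J$. The same holds if all blocks have length 3 and $(C_{33}-2Q)/4\in J$.*

For $b=2,3$ we set

$$D_b=(b+1)\,\varphi(b;3,b)+2\,\varphi(2;b,3)-C_{3b}. \tag{6}$$

For $b=2$ this is the series (3). Its sign decides which defect first destabilizes $[3,b]$ as $w$ decreases: a shorter block or a longer gap.

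**Lemma 3.** *Let $\alpha>2$, $b\in\{2,3\}$ and $D_b\le0$. Suppose that only blocks of length 2 or 3 and gaps of length $b$ or $b+1$ occur at $w$. Then a $(b+1)$-gap never occurs next to a 3-block.*

Finally, the representation $\delta_r=\alpha\int_r^{r+1}(2/s)^\alpha\,ds/s$ gives

$$\partial_\alpha\ln\delta_r\le1/\alpha-\ln(r/2). \tag{7}$$

For $\alpha\ge3$ and $r\ge3$ the right side is negative. Each $K(k;a,b)$ with $k\ge2$ is a sum of such $\delta_r$, and hence decreases with $\alpha$.

*The dimer staircase and its threshold.*—We begin with a statement valid for all $\alpha\ge4$:

$(\ast)$ *If a block and a gap of length at least 3 both occur at $w$, then only the lengths 2 and 3 occur.*

Indeed, (U) gives $P,Q\le T_2$. A gap longer than 3 would give $3P+2Q\le3T_3+2T_2$. Once such gaps are excluded, a block longer than 3 would give $3P+2Q\le3T_2+2K(3;3,2)$.

At $\alpha=4$ these two bounds are below $0.994$ and $1.152$, respectively. Both contradict (5), because $C_{32}>1+V_3-V_5>1.171$. After subtracting $V_3-V_5$, both bounds decrease with $\alpha$. This proves $(\ast)$.

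Now let $\alpha\ge\alpha_*$, so that $D_2\le0$. Suppose that a block and a gap of length at least 3 both occur. By $(\ast)$ and Lemma 3, every 3-gap lies between 2-blocks and every 3-block lies between 2-gaps. Then (U) gives $P,Q\le K(2;2,2)$, and (5) gives

$$4K(2;2,2)\ge3P+Q\ge C_{22}>1-V_4 .$$

At $\alpha=4.2$, however, $K(2;2,2)<0.225$ and $V_4<0.055$, and both decrease with $\alpha$. This is a contradiction. At each $w$, therefore, either all blocks or all gaps have length 2.

To prove (d), suppose that hole dimer crystals with fillings increasing to $3/5$ are ground states at some couplings $w^{(n)}$. They contain 2-blocks and no block longer than 3, so (L) gives $Q\ge\varphi(2;2,3)$. At a limit point of the $w^{(n)}$ this bound persists and $[3,2]$ is a ground state. There $3P+2Q=C_{32}$, and (4) gives $P\ge\varphi(2;3,2)$. Hence $D_2\le0$, which means $\alpha\ge\alpha_*$.

*Four branches at $\alpha=4$.*—We show that a 2-block and a 2-gap never occur at the same $w$. Expand $(1-\lambda^{a+b})^{-2}$ in the definition of $\varphi$. All terms are positive, and the first three give

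$$\varphi(2;2,3)>0.2306,\qquad\varphi(2;3,3)>0.2706 .$$

Also $\varphi(3;3,3)<T_3<0.12$ and $1.45<C_{33}<1.46$.

A 2-gap implies $P\ge T_2-2T_4+T_6>0.22>T_3$. All gaps then have length at most 3, and (L) improves the bound to $P>0.23$. In the same way a 2-block implies $Q>0.23$.

Define $w_-$ by $P(w_-)=0.23$ and $w_+$ by $Q(w_+)=0.23$. No 2-gap occurs for $w\le w_-$, and no 2-block occurs for $w\ge w_+$.

At $w_-$ all gaps have length 3, since $P>T_3$. Moreover $(C_{33}-4P)/2\in(0.265,0.27)\subset J$. At $w_+$ all blocks have length 3, and $(C_{33}-2Q)/4\in(0.24,0.25)\subset J$. By Lemma 2(ii), $[3,3]$ is the ground state at both points. Since $Q(w_-)>0.265$, we have $w_-<w_+$.

The function $e(w)$ is concave, so it equals the energy of $[3,3]$ throughout $[w_-,w_+]$. Any ground state inside this interval is then also a ground state at $w_-$, and has no 2-gap. This proves the claim.

Together with $(\ast)$, the claim leaves four possibilities for the block lengths $a$ and gap lengths $b$ at a given $w$:

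$$\{a=2,\ b\ge3\},\quad\{b=3,\ a\in\{2,3\}\},\quad\{a=3,\ b\in\{2,3\}\},\quad\{b=2,\ a\ge3\}.$$

*The dipolar tail.*—At $\alpha=3$ no 2-gap occurs for any $w$ (Supplement V). The series (6) can be summed in closed form (Supplement IV):

$$D_3=8\zeta(3)-\frac{16}{\sqrt3}\,\mathrm{Cl}_2\!\Big(\frac\pi3\Big)-\frac{2\pi^2}{81}=-0.0028\ldots<0. \tag{8}$$

Here $\mathrm{Cl}_2(\pi/3)=\sum_{r\ge1} r^{-2}\sin(\pi r/3)=1.0149416\ldots$.

Suppose that a gap of length at least 4 and a block of length at least 3 both occur. Then $P\le T_3<0.3202$ and $Q\le T_2<0.6165$. We apply (5), with $C_{33}>1.68$ and $C_{23}>1.263$, in four steps.

1. The state $[3,3]$ gives $Q>0.199>T_4$. Blocks therefore have length at most 4.
2. Now (U) gives $P\le K(3;4,3)<0.257$. Hence $Q>0.326>T_3$, and blocks have length at most 3.
3. The state $[2,3]$ gives $P>0.161$, whereas $K(4;3,3)<0.134$. Gaps therefore have length at most 4.
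4. By Lemma 3, 4-gaps lie between 2-blocks and 3-blocks lie between 3-gaps. Hence $P\le K(3;2,3)<0.1886$ and $Q\le K(2;3,2)<0.5041$.

The last step gives $4P+Q<1.259<C_{23}$, a contradiction. At each $w$ we thus have either $\{a=2,\ b\ge3\}$ or $\{b=3,\ a\ge2\}$.

*Joining the branches.*—In cases (a)–(c), Lemma 2(i) now shows that the ground state is unique at every $w$. The convex function $P(w)$ is therefore differentiable. Its derivative, the density $\nu$ of occupied NN bonds, is continuous and nondecreasing.

As $w\to0$ we have $P\to0$, so by (4) all gaps become long while the blocks stay bounded. Thus $\nu\to0$. In the same way $\nu\to1$ as $w\to w_c$.

The classes found above occupy consecutive ranges of $\nu$. They meet at $\nu=\frac14$ in case (a), at $\frac15,\frac13,\frac25$ in case (b), and at $\frac15$ in case (c). Each meeting point is a single state $[a,b]$ common to both classes. On each range $f$ is an increasing linear function of $\nu$. All branches are therefore traversed in full, in the order stated in the theorem. Each is a complete staircase by Supplement II.

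It remains to check that the junctions have plateaus of positive width. For $[3,3]$ at $\alpha=4$ this was shown above. At any other junction, longer gaps occur just below it and longer blocks just above it. If the plateau were a single point, the resulting bounds (U) on $P$ and $Q$ would hold there together. For $[2,2]$ in (a), $[3,2]$ in (b) and $[2,3]$ in (c), we have already shown that these bounds contradict (5). For $[2,3]$ in (b) they give $4P+Q\le4T_3+T_2<0.8<C_{23}$, again a contradiction. This completes the proof of the theorem. ∎

*Summary and Outlook.*—We have proved the dimer staircase of [5], found the exact range of exponents for which it holds, and proved the dipolar conjecture. At the threshold $\alpha_*$ the plateau at half filling is still open, and the staircase fails next to $f=3/5$. At $\alpha=4$, the configurations with $f=5/11$ and $6/11$ reported in [6] lie on the two inner branches of a four-branch staircase. This answers the question of [6] for that exponent.

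The method also determines both ends of the staircase for general $\alpha>1$. For $w\le1$ we have $Q>T_2$, so the ground state is a particle dimer crystal. If a single $m$ maximizes $w_m$, then by (2) the ground state just below $w_c$ is a hole $m$-mer crystal. This $m$ equals 4 at $\alpha=2$. It diverges as $\alpha\to1$, because $T_k/T_1\to1$ for each $k$.

We have not determined the middle of the staircase for the remaining exponents below $\alpha_*$. Longer-ranged attraction and the melting by a transverse field also remain open.

## Supplementary Material

### I: Stability under replacements

Define $\Delta H$ as the limit of the energy differences of truncated configurations. Since $\sum_r r\delta_r<\infty$, the limit is uniform, and $\Delta H$ is continuous in the configuration.

Suppose Lemma 1 fails. Then there are $\eta>0$ and a finite word $z$ of positive probability, containing the replaced word, such that $\Delta H+P\Delta L\le-\eta$ whatever surrounds $z$.

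Draw $N$ consecutive sites from the ground state. Their mean energy is $-PN+o(N)$. On average they contain at least $cN$ disjoint copies of $z$, for some $c>0$. Perform the replacement in each copy in turn. For some outcome we obtain a word of length $L=O(N)$ with $H+PL\le-c\eta N+o(N)$.

Repeating this word periodically adds at most $o(N)$ to the energy per period. For large $N$ the energy per site is then below $-P=e$, which is impossible. ∎

### II: A single branch

Part (i) is the argument of [1–4], applied to clusters as in [5,7]. Two $m$-mers at distance $r\ge m+1$ interact through the strictly convex potential

$$\mathcal V(r)=\sum_{|j|<m}(m-|j|)V_{r+j}.$$

Extend $\mathcal V$ linearly between integers. At cluster density $\rho$, the distance from a cluster to its $k$th successor has mean $k/\rho$. By Jensen's inequality the interaction energy per site is at least

$$\varepsilon(\rho)=\sum_{k\ge1}\rho\,\mathcal V(k/\rho).$$

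Equality requires each such distance to be $\lfloor k/\rho\rfloor$ or $\lceil k/\rho\rceil$. The $m$-mer crystal is the only translation-invariant measure with this property [1,10].

The $k$th term of $\varepsilon$ is convex and piecewise linear, with kinks at $\rho=k/r$. Hence $\varepsilon'$ is a pure jump function. At a reduced fraction $\rho$ with denominator $q$ its jump is

$$\sum_{n\ge1}nq\,\big[\mathcal V(nq+1)-2\mathcal V(nq)+\mathcal V(nq-1)\big]>0. \tag{9}$$

Up to a term independent of $\rho$, the energy per site is $\varepsilon(\rho)-\mu\rho$, where

$$\mu=(m-1)w-\sum_{r=2}^{m-1}(m-r)V_r\ \ \text{(particles)},\qquad\mu=-E_m\ \ \text{(holes)}.$$

Since $\varepsilon$ is strictly convex, the minimizing $\rho$ is unique. Since $\varepsilon'$ is a pure jump function, the plateaus have full measure. Inside a branch their widths are given by (9), divided by $m-1$ for particles and by $m+1$ for holes.

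For part (ii), take $m=3$. The hole trimer crystal with mean block length $s\ge2$ satisfies the analogue of (5),

$$4P+(s-1)Q\ge C(s):=T_1+T_2-\sum_{k\ge1}\mathcal V\big(k(s+3)\big).$$

If all gaps have length 3, equality holds for some $s$. Thus $4P=\max_s[C(s)-(s-1)Q]$, and the right side is strictly decreasing in $Q$.

The function $C$ is concave, and $C(3)=C_{33}$. Its one-sided derivatives at $s=3$ are sums of $\delta_r$ over the pairs of holes across one block. They equal the two endpoints of $J$. For $Q\in J$ the maximum is therefore $C_{33}-2Q$. By strict monotonicity, the hypothesis forces $Q=(C_{33}-4P)/2$, which is equality in (5).

If all blocks have length 3, the same argument applies to $2Q=\max_s[C(s)-(s+1)P]$. ∎

### III: Proof of Lemma 3

Consider a $(b+1)$-gap with a 3-block on its right; the other case is the mirror image. We apply three alternative replacements:

* $0^{b+1}\to0^b\,11\,0^b$, with weight 2;
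* deletion of the gap together with the 3-block, with weight 1;
* $0^{b+1}\to0^b$, with weight $b-2$.

By Lemma 1, the weighted sum $\Sigma$ of the quantities $\Delta H+P\Delta L$ is nonnegative.

Put $x=1-X$ and $y=1-Y$ for this gap, and work in the hole picture. Suppose the gap is replaced by a symmetric word of length $L$ with holes at positions $j\in\{0,\dots,L-1\}$. This word interacts with the outside holes with energy $\langle(x+y)\sum_j\lambda^j\rangle$. The two outside halves interact with energy $\langle\lambda^Lxy/(1-\lambda)\rangle$. The deletion corresponds to $L=-3$ and no holes. Hence

$$\Sigma=\text{const}+\langle A(x+y)+Bxy\rangle,$$

where

$$\begin{aligned}(1-\lambda)A&=(1-\lambda^b)(b+2\lambda^{b+2})-(b+1)(1-\lambda^{b+1}),\\(1-\lambda)B&=2\lambda^{2b+2}+\lambda^{-3}+(b-2)\lambda^b-(b+1)\lambda^{b+1}.\end{aligned}$$

The arithmetic–geometric mean inequality gives $B\ge0$. The assumptions on the lengths give

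$$x,y\ge x_0=\lambda^3\frac{1-\lambda^b}{1-\lambda^{b+3}},\qquad y\le\bar y=\lambda^3\frac{1-\lambda^{b+1}}{1-\lambda^{b+3}}.$$

We claim that $A+B\bar y<0$ for $0<\lambda<1$. For $b=2$,

$$-(A+B\bar y)(1+\lambda+\dots+\lambda^4)=2\lambda^2+2\lambda^3-3\lambda^5-\lambda^6-\lambda^7+2\lambda^8+2\lambda^9+2\lambda^{10}.$$

This is positive because $\lambda^2+\lambda^8\ge2\lambda^5$ and $\lambda^2+2\lambda^3\ge\lambda^5+\lambda^6+\lambda^7$. For $b=3$,

$$-(A+B\bar y)(1+\lambda^2+\lambda^4)=3\lambda^3+\lambda^5-4\lambda^6+\lambda^7-2\lambda^8+2\lambda^{10}+2\lambda^{12}.$$

This is positive because $\lambda^5+\lambda^7\ge2\lambda^6$, $\lambda^3\ge\lambda^6$ and $\lambda^3+\lambda^{12}\ge2\lambda^8$.

It follows that lowering first $x$ and then $y$ to $x_0$ increases $\Sigma$. The increase is almost surely strict. Indeed, by Poincaré recurrence there is another $(b+1)$-gap further to the left, so $x>x_0$.

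The point $x=y=x_0$ describes a single long gap in $[3,b]$, and there $\Sigma$ can be evaluated directly. Write

$$P_0=\varphi(b;3,b),\qquad Q_0=\varphi(2;b,3),\qquad G=(b+1)P+2Q-C_{3b}.$$

The third replacement restores the perfect crystal and costs $P_0-P$. The second also removes one period, and costs $P_0-P-G$. The first instead adds a period and shortens its block, and costs $P_0-P+G+Q_0-Q$. The weighted sum is $D_b$.

Hence $0\le\Sigma<D_b\le0$, a contradiction. ∎

### IV: Evaluation of $D_2$ and $D_3$

Expanding the denominators, we find

$$\varphi(2;3,2)=\sum_{k\ge0}(k+1)\sum_{j=0}^4(1,2,3,2,1)_j\,\delta_{5k+3+j}.$$

For $\varphi(2;2,3)$ the weights are $(1,2,1,0,0)$. Summation by parts gives

$$C_{32}=1+\sum_{k\ge0}\sum_{j=0}^4\big[k+(1,1,0,0,1)_j\big]\delta_{5k+3+j}.$$

Inserting these in (6) yields (3).

By (7), $D_2$ is strictly decreasing for $\alpha\ge3$. Each $\delta_r$ is a difference of two exponentials in $\alpha$, and is unimodal. On $[1,3]$ it is therefore at least its smaller endpoint value. This gives $4\delta_3+9\delta_4\ge4/6+9\times0.061>1$, so $D_2>0$ on $(1,3]$.

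At $\alpha=4.2$ the terms $k=0,1,2$ of (3) are $0.96703$, $0.03213$ and $0.00545$, to five decimals. The remainder is positive and at most

$$\sum_{r\ge18}(2r+1)\delta_r=37V_{18}+2T_{18}<0.0047 .$$

Thus $1.004<1+D_2(4.2)<1.0094$. By (7), $1+D_2(4.26)<1.0094\,e^{-0.01}<1$. Hence $4.2<\alpha_*<4.26$.

For $b=3$ we have

$$\varphi(2;3,3)=\sum_{k\ge0}(k+1)\sum_{j=0}^4(1,2,3,2,1)_j\,\delta_{6k+3+j},$$

and $\varphi(3;3,3)$ is the same series with every index raised by one. At $\alpha=3$ we may collect the coefficients of $V_r$ in (6). This gives

$$D_3=\sum_{r\ge1}(1+r\chi_r)(2/r)^3,$$

where $\chi_r=\frac13,-1,-1,-\frac13,1,1$ for $r\equiv0,\dots,5\pmod 6$. Now $\chi_r$ equals $-\frac2{\sqrt3}\sin\frac{\pi r}3$, plus $\frac13(-1)^{r/3}$ when $3$ divides $r$. This gives (8), whose three terms are $9.616455$, $-9.375629$ and $-0.243694$.

### V: Absence of hole dimers for the dipolar tail

Take a 2-gap, with $x$ and $y$ as in Supplement III. Blocks have length at least 2, so $0\le x,y\le\lambda^2$.

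We combine the replacement $00\to000$, with weight 3, and the deletion of the gap together with one adjacent particle, with weight 1. The length changes cancel, and $3E_3-4E_2=1-2T_2$. Lemma 1 gives

$$2T_2-1\le\langle R\rangle,\qquad R=(3\lambda^2-1-\lambda)(x+y)+(\lambda^{-1}+1+\lambda-3\lambda^2)\,xy .$$

We claim that $R\le4\lambda^8$. As $R$ is affine in each of $x$ and $y$, it suffices to check the corners of the square.

At $(0,0)$ the claim is trivial. At $(\lambda^2,0)$ and $(0,\lambda^2)$ it follows from $\frac12+\frac12+4\lambda^6\ge3\lambda^2$. At $(\lambda^2,\lambda^2)$, with $z=\lambda^2$, it reads

$$4z^3+3z^2-7z+2+\lambda(1-z)\ge0 .$$

Since $4z^3\ge4z^2-z$, the left side is at least $7z^2-8z+2+\lambda(1-z)$. For $\lambda\ge\frac34$ this is at least $7z^2-\frac{35}4z+\frac{11}4$. For $\lambda\le\frac34$ we have $\lambda\ge\frac43z$, and it is at least $\frac13(17z^2-20z+6)$. Both quadratics have negative discriminant, which proves the claim.

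A 2-gap therefore requires $2T_2-1\le4T_8$. At $\alpha=3$ the left side exceeds $0.232$ and the right side is below $0.221$. No 2-gap occurs. ∎
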